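\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Non-$p$-soluble length and commutators]{A Short Proof of the Bound for Non-$p$-soluble Length in Terms of Orders of Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The non-$p$-soluble length $\lambda_p(G)$ of a finite group $G$ counts the layers of nonabelian simple groups of order divisible by $p$ in $G$. Contreras-Rojas and Shumyatsky gave a bound for $\lambda_p(G)$ when $p$ is odd and the values of a derived word on a Sylow $p$-subgroup have order dividing $p^e$.

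We give a short proof of their theorem which works equally well for $p=2$. If $\delta_0=x_1$, $\delta_1=[x_1,x_2],\dots$ are the derived words, then the bound for $\delta_n$ is $n+e$, and it is attained for all $p$, $n$ and $e$. Apart from Schreier's Conjecture, the proof needs one elementary lemma on $p$-groups, which holds for an arbitrary word and involves no commutator calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Consider the normal series of $G$ in which every quotient that is not $p$-soluble is a direct product of nonabelian simple groups of order divisible by $p$. Following Khukhro and Shumyatsky \cite{ks}, we call the least possible number of these quotients the \emph{non-$p$-soluble length} $\lambda_p(G)$. Groups of odd order being soluble \cite{ft}, the number $\lambda_2(G)$ is also the \emph{nonsoluble length} $\lambda(G)$.

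Estimates for these parameters go back to the work of Hall and Higman on the Restricted Burnside Problem \cite{hh} and to that of Wilson on compact torsion groups \cite{wil}. The following question was raised in \cite{ks}.

\begin{problem}\label{prob}
Suppose that a Sylow $p$-subgroup of a finite group $G$ satisfies a nontrivial law. Is $\lambda_p(G)$ bounded in terms of $p$ and the law?
\end{problem}

The same paper gives a bound when the Sylow subgroup lies in a product of soluble varieties and varieties of finite exponent. For $p=2$, Fumagalli, Leinen and Puglisi \cite{flp} answered the question affirmatively, with a bound linear in the length of the law. For odd $p$, Contreras-Rojas and Shumyatsky \cite{crs} considered powers of multilinear commutators, and their theorem is the subject of this note.

If $w=w(x_1,\dots,x_m)$ is a group-word, a \emph{$w$-value on} a group $P$ is an element $w(g_1,\dots,g_m)$ with all $g_i\in P$. A \emph{multilinear commutator} is either a variable or the commutator of two multilinear commutators in disjoint sets of variables; its \emph{weight} is the number of its variables. The main examples are the derived words
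$$\delta_0=x_1,\qquad \delta_{n+1}=[\delta_n(x_1,\dots,x_{2^n}),\,\delta_n(x_{2^n+1},\dots,x_{2^{n+1}})].$$

\begin{theorem}\label{main}
Let $p$ be any prime, let $n,e\geq0$, and let $P$ be a Sylow $p$-subgroup of a finite group $G$. If every $\delta_n$-value on $P$ has order dividing $p^e$, then $\lambda_p(G)\leq n+e$.
\end{theorem}

For odd $p$ this is \cite[Theorem 1.2]{crs}, with its index corrected. The bound printed there is $n+e-1$, but the proof takes $n=1$ to mean that $P$ has exponent dividing $p^e$, so it counts $x_1$ as the first derived word. With that numbering the two bounds are the same. With $\delta_0=x_1$ the bound $n+e-1$ is false, as $A_5\wr A_5$ shows for $p=5$ and $n=e=1$. In fact, $n+e$ is always attained (Example \ref{sharp}). The case $p=2$ was left open in \cite{crs}.

The two corollaries of \cite{crs} follow. The first has exactly the bound stated there, now for all primes.

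\begin{corollary}\label{multi}
Let $w$ be a multilinear commutator of weight $n$, and $P$ a Sylow $p$-subgroup of a finite group $G$. If every $w$-value on $P$ has order dividing $p^e$, then $\lambda_p(G)\leq n+e-1$.
\end{corollary}

The second acquires an explicit bound. It no longer depends on the focal subgroup theorem for multilinear commutators or on the solution of Ore's problem.

\begin{corollary}\label{nonsol}
Let $w$ be a multilinear commutator of weight $n$. If every $w$-value on a finite group $G$ has order dividing $2^ek$, where $k$ is odd, then $\lambda(G)\leq n+e-1$.
\end{corollary}

The argument in \cite{crs} studies the orbits of commutators $[b,a,a]$ of maximal order, with $a$ fixed and $b$ varying. (Its key proposition, as stated in the arXiv version, is too strong; see Example \ref{fixed}.) We vary all the arguments of the word at once, along a cocycle. The shape of the word then plays no role, and a single lemma lowers both $e$ and $n$.

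Several ingredients are borrowed. The induction through the $p$-kernel is that of \cite{ks}, and it is our only use of the classification of finite simple groups. The device of multiplying by an element of the socle and inspecting a coordinate of a power appears in \cite[Lemma 4.1]{ks} and in \cite{crs}. Changing all the arguments of a word by elements of a normal direct product is a technique used in \cite{flp}. The cocycle is the standard one from Shapiro's lemma and the Kaloujnine--Krasner embedding.

\section{Preliminaries}

All groups are finite, and $x^g=g^{-1}xg$. Let $R_p(G)$ be the largest normal $p$-soluble subgroup of $G$, and put $\bar G=G/R_p(G)$. No minimal normal subgroup of $\bar G$ is $p$-soluble, so the socle of $\bar G$ has the form $S_1\times\dots\times S_r$ with each $S_i$ nonabelian simple of order divisible by $p$. The \emph{$p$-kernel} $K_p(G)$ consists of the elements of $G$ whose images normalize every $S_i$. The next lemma is from \cite{ks}; we include the proof.

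\begin{lemma}\label{kern}
$\lambda_p(G)\leq\lambda_p(G/K_p(G))+1$.
\end{lemma}

\begin{proof}
Write $R=R_p(G)$ and $K=K_p(G)$, and let $N/R$ be the socle of $\bar G$. Its centralizer in $\bar G$ is normal and meets the socle trivially, so it is trivial. Hence $K/N$ embeds in $\prod_i\operatorname{Out}(S_i)$. The outer automorphism group of a finite simple group is soluble (Schreier's Conjecture, a consequence of the classification), so $K/N$ is soluble. Now continue $1\leq R\leq N\leq K$ by a series realizing $\lambda_p(G/K)$.
\end{proof}

The theorem will be an easy consequence of the following statement.

\begin{proposition}\label{prop}
Let $w$ be any group-word and $P$ a Sylow $p$-subgroup of $G$. Suppose that the $w$-values on $P$ either all have order dividing $p$, or all commute with one another. Then they lie in $K_p(G)$.
\end{proposition}

Its proof rests on one lemma, in which an elementary abelian $p$-group is regarded as a vector space over $\F_p$.

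\begin{lemma}\label{key}
Let $P$ be a $p$-group, and suppose that the conjugates of $z\in P$ form a basis of an elementary abelian subgroup $V$. Let $w$ be any group-word and $c$ a $w$-value on $P$ with $z^c\ne z$. Then there is $u\in V$ such that $cu$ is a $w$-value on $P$ and the coordinates of $u$ have nonzero sum over some $\langle c\rangle$-orbit $\Delta\subseteq z^P$ with $|\Delta|>1$.
\end{lemma}

\begin{proof}
Put $H=C_P(z)$, $L=\langle H,c\rangle$ and $B=z^L$. A maximal subgroup of $L$ containing $H$ is normal of index $p$ and does not contain $c$. So there is a homomorphism $\chi\colon L\to\F_p$ with $\chi(H)=0$ and $\chi(c)=1$. In particular $c$ lies in no $L$-conjugate of $H$, that is, $c$ fixes no point of $B$. Let $\sigma(v)$ be the sum over $B$ of the coordinates of $v\in V$. It suffices to find a $w$-value $cu$ with $u\in V$ and $\sigma(u)=1$.

Choose a left transversal $T$ of $L$ in $P$, and set $\theta(tl)=\chi(l)$ for $t\in T$, $l\in L$. Thus $\theta(xl)=\theta(x)+\chi(l)$ for all $x\in P$, $l\in L$. For each $g\in P$ there is $v\in V$ such that
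\begin{equation}\label{eq}
\sigma(v^x)=\theta(gx)-\theta(x)\qquad\text{for all }x\in P.
\end{equation}
Indeed, both sides depend only on the coset $xL$. The left side is the sum of the coordinates of $v$ over $B^{x^{-1}}$. Since $H\leq L$, these sets are disjoint for different cosets $xL$, so the sums can be prescribed at will.

The pairs $(g,gv)$ satisfying \eqref{eq} form a subgroup $D$ of $P\times P$, because $(gv)(hv')=gh\cdot v^hv'$ and
$$\sigma\bigl((v^hv')^x\bigr)=\bigl(\theta(ghx)-\theta(hx)\bigr)+\bigl(\theta(hx)-\theta(x)\bigr)=\theta(ghx)-\theta(x).$$
Write $c=w(g_1,\dots,g_m)$ and evaluate $w$ at pairs $(g_i,g_iv_i)\in D$. The result is a pair $(c,cu)\in D$ in which $cu$ is a $w$-value on $P$. Taking $x=1$ in \eqref{eq} gives $\sigma(u)=\theta(c)-\theta(1)=\chi(c)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume that $R_p(G)=1$. Suppose that a $w$-value $c$ on $P$ does not normalize, say, $S_1$. As $S_1$ is subnormal in $G$, the intersection $P\cap S_1$ is a Sylow $p$-subgroup of $S_1$. It is therefore a nontrivial normal subgroup of $N_P(S_1)$, and contains an element $z$ of order $p$ that is central in $N_P(S_1)$. Distinct $P$-conjugates of $z$ lie in distinct factors $S_i$, so they form a basis of an elementary abelian subgroup. Also $z^c\neq z$. Take $u$ and $\Delta$ as in Lemma \ref{key}, and let $s\ne0$ be the sum of the coordinates of $u$ over $\Delta$.

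If $c^p=(cu)^p=1$, then $|\Delta|=p$ and $u^{c^{p-1}}\cdots u^cu=1$. But the coordinate of this product at any point of $\Delta$ is $s$, a contradiction.

If $c$ and $cu$ commute, then $u^c=u$, so the coordinates of $u$ are constant on $\Delta$. Since $p$ divides $|\Delta|$, we again obtain $s=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $n+e$. If $n=e=0$, then $P=1$ and $\lambda_p(G)=0$. Otherwise put $K=K_p(G)$.

If $e\geq1$, the values of the word $\delta_n^{p^{e-1}}$ on $P$ have order dividing $p$. If $e=0$, the values of $\delta_{n-1}$ on $P$ commute. By Proposition \ref{prop} these values lie in $K$. Thus the Sylow subgroup $PK/K$ of $G/K$ satisfies the hypothesis with $(n,e-1)$ or $(n-1,0)$, respectively, in place of $(n,e)$. Hence $\lambda_p(G/K)\leq n+e-1$, and Lemma \ref{kern} completes the proof.
\end{proof}

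\begin{proof}[Proof of Corollary \ref{multi}]
By Theorem \ref{main} it is enough to check the familiar fact that every $\delta_{n-1}$-value is a $w$-value. This is clear for $n=1$. Let $w=[w_1,w_2]$, so that $w_1$ and $w_2$ have weight at most $n-1$. A $\delta_{n-2}$-value is a $\delta_j$-value for each $j\leq n-2$, so by induction it is both a $w_1$-value and a $w_2$-value. As $w_1$ and $w_2$ share no variables, the commutator of two $\delta_{n-2}$-values is a $w$-value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonsol}]
The $w$-values on a Sylow $2$-subgroup have order dividing $2^e$. Apply Corollary \ref{multi} with $p=2$.
\end{proof}

We close with the two examples mentioned in the introduction. Neither is used in the proofs.

\begin{example}\label{sharp}
Let $S$ be the alternating group of degree $\max\{p,5\}$; its Sylow $p$-subgroups are nontrivial and elementary abelian. Put $G_0=1$, and let $G_k=S\wr G_{k-1}$ be the regular wreath product. The base group is a minimal normal subgroup of $G_k$ with trivial centralizer. It must therefore be the first nontrivial term of any series in the definition of $\lambda_p$, and so $\lambda_p(G_k)=k$ by induction. A Sylow $p$-subgroup $P$ of $G_k$ has a normal series of length $k$ with elementary abelian quotients. For $k=n+e$ it follows that $P^{(n)}$ has exponent dividing $p^e$. Thus the bound in Theorem \ref{main} is attained for all $p$, $n$ and $e$.
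\end{example}

\begin{example}\label{fixed}
Let $p$ be odd and fix $a\in P$. Proposition 2.2 in the arXiv version of \cite{crs} asserts that if $[b,a,a]$ has the largest possible order $q>1$ as $b$ ranges over $P$, then it has no orbit of length $q$ on the simple factors $S_i$. The following example shows that this can fail. (The expansion of $(dy)^q$ in the proof of \cite[Lemma 2.3]{crs} omits a factor $d^q$.)

Let $E$ be the nonabelian group of order $5^3$ generated by the permutations $\alpha\colon(i,j)\mapsto(i+1,j)$ and $\beta\colon(i,j)\mapsto(i,j+i)$ of $\F_5^2$. Using this action, put $G=(A_5\wr E)\wr C_5$ and $Q=C_5\wr E$, so that $P=Q\wr C_5$ is a Sylow $5$-subgroup of $G$. Let $a=(\alpha,\beta,1,1,1)\in Q^5$. For every $b\in P$ we have $[b,a,a]=[a^{-b},a]^a$. Since $E$ has class $2$, each coordinate of $[a^{-b},a]$ lies either in the base group of $Q$ or in the normal closure of $\beta$ in $Q$. Inside $(C_5\wr C_5)\wr C_5\geq Q$, the latter is contained in the direct product of five copies of the normal closure of the top group in $C_5\wr C_5$, and this has exponent $5$. Hence $[b,a,a]^5=1$ for all $b\in P$. However, for a suitable cyclic shift $b$ the first coordinate of $[a^{-b},a]$ is the nontrivial element $[\beta^{-1},\alpha]$ of $E$. Then $[b,a,a]$ has an orbit of length $5$ on the $125$ factors $A_5$.
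\end{example}

\end{document}
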